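\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\BC}{\mathrm{BC}}

\begin{document}

\title{Practical Quantum Broadcasting to Two Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A broadcasting protocol is practical when it consumes fewer copies of an unknown state than dividing the copies among the receivers.
Exact virtual broadcasting, applied copy by copy, never achieves this for two receivers, and needs at least six even for qubits.
We show that the obstruction disappears when the sender processes the copies jointly.
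In every dimension and at every confidence level, exact 1-to-2 virtual broadcasting is sample efficient once the demanded precision is high enough.
We also determine the optimal cost over all protocols.
At high precision and high confidence, two receivers need $1/\tau=1.6967\ldots$ times as many copies as one, independently of the dimension, where $\tau$ is the mean time that planar Brownian motion takes to leave the square $[-1,1]^2$ from its center.
The saving comes from non-Gaussian cloning noise.
For $N$ receivers the optimal factor lies between $(\pi/N)\cot(\pi/2N)$ and $2$, so exact broadcasting is practical for every $N\geqslant2$.
\end{abstract}

\maketitle

\noindent\textbf{Introduction}--A network is useful only if several parties can draw on the same source.
For quantum sources this is restricted by the no-cloning and no-broadcasting theorems~\cite{WZ,Barnum}.
Virtual operations, which combine channels with classical reweighting, can reproduce the input at every receiver~\cite{PFBC,Yao24}, but they amplify statistical fluctuations.
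The relevant question is therefore one of sample efficiency (SE): does broadcasting use fewer copies than giving each receiver a separate share~\cite{XLL}?

The known answers for exact broadcasting are restrictive.
In dimension $d$, the best 1-to-$N$ virtual operation multiplies the sample cost of one receiver by~\cite{Yao24,Yao25,WX}
\begin{align}\label{eq:old}
\left(\frac{2dN}{N+d-1}-1\right)^2 .
\end{align}
Wang and Xiao~\cite{WX} showed that this rules out SE for two receivers, even probabilistically, and that SE begins at $N=6,20,42$ for $d=2,3,4$.
A seven-receiver qubit protocol has since been demonstrated~\cite{Dicke}.
For two receivers, SE has been obtained by accepting a systematic bias~\cite{WX,Tan}.
All of these protocols act on one copy at a time, although the definition of SE does not require it.

In this work, we keep the task and the statistical test of Refs.~\cite{XLL,WX} and let the sender act on all copies at once.
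We prove that exact 1-to-2 broadcasting then satisfies SE in every dimension.
We find its optimal overhead at high precision and confidence, with a converse that covers every physical protocol.
For any number of receivers, we locate the optimal overhead to within ten percent.

\medskip
\noindent\textbf{Collective Broadcasting}--Alice holds $n$ copies of an unknown state $\rho$ on $\C^d$, $d\geqslant2$.
A \emph{protocol} is any channel from these copies to $N$ receivers, followed by local measurements.
Each receiver chooses an observable $\mO$ with $\|\mO\|\leqslant1$, unknown to Alice, and outputs an estimate $X$.
The protocol passes the $\epsilon$--$\delta$ test if
\begin{align}
\Pr\big(|X-\Tr[\rho\mO]|>\epsilon\big)\leqslant\delta
\end{align}
for every state, receiver and observable.
Let $n_N(\epsilon,\delta)$ be the least $n$ for which this is possible, and put $n_Q:=n_1$.
A protocol is SE if $n<Nn_Q$.

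Our constructions also obey the broadcasting condition (BC).
They are virtual operations $\mE=a\mE_+-b\mE_-$, with channels $\mE_\pm$, $a,b\geqslant0$ and $a-b=1$, that send $L$ qudits to each receiver, and
\begin{align}\label{eq:BC}
\text{every single-qudit marginal of }\mE(\rho^{\otimes n})\text{ equals }\rho .
\end{align}
Alice applies $\mE_+$ or $\mE_-$ with probabilities $a/(a+b)$ and $b/(a+b)$, and announces the sign.
A receiver measures $\mO$ on each qudit and multiplies the average by $\pm(a+b)$, which gives an exactly unbiased estimate.
For $n=L=1$, Eq.~\eqref{eq:BC} is the usual BC, and copy-by-copy protocols are tensor powers of that case.
Let $n_N^{\BC}\geqslant n_N$ be the least $n$ for which such an operation passes the test.
We study the overheads
\begin{align}
\underline\kappa_N(\delta):=\liminf_{\epsilon\to0}\frac{n_N}{n_Q}
\;\leqslant\;
\overline\kappa_N(\delta):=\limsup_{\epsilon\to0}\frac{n_N^{\BC}}{n_Q}.
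\end{align}
Lower bounds on $\underline\kappa_N$ hold for all protocols, biased or not, while upper bounds on $\overline\kappa_N$ are attained with BC.

Earlier work takes $n_Q$ from Hoeffding's inequality.
That bound is loose, and its slack could be mistaken for an advantage, so we use the true optimum.
SE in our sense implies SE in the earlier sense, and the two benchmarks agree as $\delta\to0$.

\begin{lem}[Single-Receiver Benchmark]\label{lem:bench}
Define $r_\delta$ by $\erfc(r_\delta)=\delta$. Then $n_Q\leqslant\lceil2\ln(2/\delta)/\epsilon^2\rceil$ and $\liminf_{\epsilon\to0}\epsilon^2n_Q\geqslant2r_\delta^2$.
\end{lem}

\noindent The proofs of all statements are in the Appendices.

\medskip
\noindent\textbf{Two Receivers}--Alice first applies the random purification channel~\cite{TWZ,GML}.
She then couples the result to a maximally mixed register through a superposition of partial swaps.
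For large $n$ this device acts as a continuous-variable cloner~\cite{CIR} on $k=d^2-1$ modes, with a noise profile $\Phi$ that she is free to choose.
Bob receives noise with density $|\Phi|^2$, and Claire receives noise with density $|\hat\Phi|^2$, where $\hat\Phi$ is the Fourier transform.
With $G$ a centered Gaussian of variance $1/2$, put
\begin{align}
e_r(\Phi):=\int_{\R^{2k}}|\Phi(\xi)|^2\,\Pr(|G+\xi_1|>r)\,d\xi .
\end{align}

\begin{lem}[Noise Profiles]\label{lem:profile}
If a radial unit vector $\Phi\in L^2(\R^{2k})$ satisfies $e_r(\Phi)+e_r(\hat\Phi)<2\delta$, then $\overline\kappa_2(\delta)\leqslant r^2/r_\delta^2$.
\end{lem}

The self-dual Gaussian profile doubles each receiver's variance and merely ties with the naive strategy.
By the uncertainty relation, no profile lowers both variances.
The $\epsilon$--$\delta$ test, however, concerns tail probabilities, and for these the Gaussian is never optimal.

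\begin{thm}[1-to-2 Practical BC]\label{thm:practical}
For every $d\geqslant2$ and every $\delta\in(0,1)$, $\overline\kappa_2(\delta)<2$.
Hence a 1-to-2 virtual operation satisfying both BC and SE exists for all sufficiently small $\epsilon$.
\end{thm}

Our main result gives the size of the advantage.
Let $T$ be the torsion function of the square $S=(-1,1)^2$, defined by $\Delta T=-2$ in $S$ and $T=0$ on $\partial S$.
Its central value is the mean exit time of standard planar Brownian motion,
\begin{align}\label{eq:tau}
\tau:=T(0)=1-\frac{32}{\pi^3}\sum_{j\geqslant0}\frac{(-1)^j}{(2j+1)^3\cosh\frac{(2j+1)\pi}{2}}=0.58937\ldots
\end{align}

\begin{thm}[1-to-2 Optimal Sample Complexity]\label{thm:optimal}
For every $d\geqslant2$,
\begin{align}
\lim_{\delta\to0}\underline\kappa_2(\delta)=\lim_{\delta\to0}\overline\kappa_2(\delta)=\frac1\tau=1.6967\ldots
\end{align}
Both overheads differ from $1/\tau$ by $O(1/\sqrt{\ln(1/\delta)})$, with a constant depending on $d$.
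\end{thm}

The square is the set of error pairs that two receivers measuring conjugate observables can both tolerate.
The lower bound already holds for pure qubit states, with the two observables known to Alice.
Thus, to leading order and in the worst case, mixed states, higher dimensions, hidden observables and exactness add no cost.

\medskip
\noindent\textbf{Many Receivers}--With more receivers, the square is replaced by a polygon that approaches a disc.

\begin{thm}[1-to-$N$ Sample Complexity]\label{thm:N}
For all $d,N\geqslant2$ and $\delta\in(0,1)$, $\overline\kappa_N(\delta)\leqslant2$. Moreover,
\begin{align}
\liminf_{\delta\to0}\underline\kappa_N(\delta)\geqslant\frac{\pi}{N}\cot\frac{\pi}{2N}=2-O(N^{-2}).
\end{align}
\end{thm}

\begin{cor}[Practical BC at Every Scale]
For all $d,N\geqslant2$ and $\delta\in(0,1)$, exact 1-to-$N$ virtual broadcasting satisfies SE for sufficiently small $\epsilon$.
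\end{cor}

\begin{table}[h]
\caption{\textbf{Overheads of Exact Broadcasting}. The last row refers to $\epsilon\to0$ followed by $\delta\to0$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $N=2$ & $N=3$ & $N=6$ & $N\to\infty$\\ \hline
Naive distribution & 2 & 3 & 6 & $\infty$\\
Copy by copy, Eq.~\eqref{eq:old}, $d=2$ & 2.78 & 4 & 5.90 & 9\\
Copy by copy, Eq.~\eqref{eq:old}, $d=3$ & 4 & 6.76 & 12.25 & 25\\
Collective optimum, every $d$ & 1.697 & $[1.81,2]$ & $[1.95,2]$ & 2
\end{tabular}
\end{ruledtabular}
\end{table}

\noindent\textbf{Discussions}--The 1-to-2 no-go theorems of Refs.~\cite{XLL,WX} concern maps applied to each copy separately, and they remain valid for those maps.
Our results show that they do not limit the task itself.
In our protocols $a+b=1+O(1/n)$, so the saving comes from a physical channel, and the virtual part only removes a small bias.

Several ingredients come from earlier work.
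The upper bound in Thm.~\ref{thm:N} is a direct application of covariant pure-state estimation~\cite{Hayashi,GPS} after random purification~\cite{PSTW}.
Its factor of two is familiar from joint measurements~\cite{AK} and from the Holevo bound~\cite{TAD}.
Random purification also appears in recent work on mixed-state cloning~\cite{Cloning}, where the whole output must approximate a product state.
Cerf \emph{et al.}~\cite{CKNWW} found that non-Gaussian cloners improve the single-copy fidelity of coherent states, and this suggested the perturbation behind Thm.~\ref{thm:practical}.
The torsion function is known to govern the exponentially small ground-state energy of the Dirichlet Pauli operator~\cite{Pauli}, and our use of it follows the same mechanism.
What is new here is the crossing of the factor two, the sharp constant, and the converse for arbitrary protocols.

The achievability results are asymptotic.
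They need a joint operation on all $n$ copies, and we give no explicit value of $\epsilon$ at which the advantage sets in.
The exact constant for $3\leqslant N<\infty$ remains open.

\appendix
\section*{Appendices}

\section{Preliminaries}

Subsection~\ref{sub:not} fixes notation, and Subsec.~\ref{sub:bench} proves the benchmark.
Subsection~\ref{sub:pure} reduces exact broadcasting to a pure-state problem, and Subsec.~\ref{sub:tor} collects facts about torsion functions.

\subsection{Notations}\label{sub:not}

We set $D=d^2$ and $k=D-1$, and write $\Pi$ for the projector onto the symmetric subspace $\mathrm{Sym}^n(\C^D)$.
Fourier transforms are unitary, with kernel proportional to $e^{-i\xi\cdot\eta}$.
We identify $\R^{2k}$ with $\C^k$ and abbreviate $\bar\alpha\beta=\sum_j\bar\alpha_j\beta_j$.

On the Fock space of $k$ modes, the Bargmann vectors are $e^{\alpha\cdot\hat a^\dagger}\ket0$.
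The \emph{kernel} of an operator is its matrix element between the Bargmann vectors labeled $\alpha'$ and $\alpha$.
The displacement $W(\xi)=\exp[(\xi\cdot\hat a^\dagger-\bar\xi\cdot\hat a)/\sqrt2]$ has kernel
\begin{align}\label{eq:W}
\exp\big[\bar\alpha'\alpha+(\bar\alpha'\xi-\bar\xi\alpha)/\sqrt2-|\xi|^2/4\big],
\end{align}
and satisfies the Plancherel identity~\cite{Folland}
\begin{align}\label{eq:Pl}
\Big\|\int u(\xi)W(\xi)\,d\xi\Big\|_{\mathrm{HS}}^2=(2\pi)^k\|u\|_2^2 .
\end{align}

For $r>0$, put $\omega(x):=\exp[-(r-|x|)_+^2]$.
This function is nondecreasing in $|x|$, and $\ln\omega$ is $2r$-Lipschitz.
With $s=(r-|x|)_+$, the probability $\Pr(|G+x|>r)$ lies between $\Pr(s<G<s+1)$ and $\erfc(s)\leqslant e^{-s^2}$.
Therefore
\begin{align}\label{eq:omega}
\pi^{-1/2}e^{-2r-1}\,\omega(x)\leqslant\Pr(|G+x|>r)\leqslant\omega(x).
\end{align}

\subsection{Single-Receiver Benchmark}\label{sub:bench}

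\begin{proof}[Proof of Lem.~\ref{lem:bench}]
The upper bound is Hoeffding's inequality for outcomes in $[-1,1]$~\cite{Hoeffding}.
For the lower bound, take $\mO=\ket0\bra0-\ket1\bra1$ and $\rho=\frac{1+\theta}2\ket0\bra0+\frac{1-\theta}2\ket1\bra1$.
Any protocol is then a randomized estimator of the mean $\theta$ of $n$ independent signs, and the Fisher information at $\theta=0$ is one.
The local asymptotic minimax theorem~\cite[Thm.~8.11]{vdV}, applied to the loss $\1\{|x|>z\}$, gives
\begin{align}
\liminf_{n\to\infty}\,\inf_X\,\sup_\theta\Pr(\sqrt n\,|X-\theta|>z)\geqslant\erfc(z/\sqrt2).
\end{align}
For $z<\sqrt2r_\delta$ the right-hand side exceeds $\delta$.
Hence $\lfloor z^2/\epsilon^2\rfloor$ copies do not suffice when $\epsilon$ is small.
\end{proof}

\subsection{Reduction to Pure States}\label{sub:pure}

We use the random purification channel~\cite{TWZ} in the form of Ref.~\cite[Lem.~1]{GML}.
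For each $n$ there is a channel that maps every $\rho^{\otimes n}$ to $\mathbb E[\psi^{\otimes n}]$, where $\psi$ is a uniformly random purification of $\rho$ on $\C^d\otimes\C^d$.

\begin{lem}[From Pure States to BC]\label{lem:red}
Let $\Lambda_n$ be channels from $\mathrm{Sym}^n(\C^D)$ to $N$ groups of $L_n$ systems $\C^D$.
On input $\psi^{\otimes n}$, let $\overline X$ be the average outcome of $\mO$ over one group, and put $Y_n:=\sqrt{n/2}\,(\overline X-\Tr[\psi\mO])$.
Assume the following.

(i) Every single-system marginal equals $\eta_n\psi+(1-\eta_n)\1/D$, with a common constant $\eta_n=1-O(1/n)$.

(ii) $\limsup_n\sup\Pr(|Y_n|>r)<\delta$, where the supremum runs over groups, pure $\psi$ and $\|\mO\|\leqslant1$.

\noindent Then $\overline\kappa_N(\delta)\leqslant r^2/r_\delta^2$.
\end{lem}

\begin{proof}
Let $\mE_+$ apply random purification, then $\Lambda_n$ (extended arbitrarily outside the symmetric subspace), and then discard the purifying half of each output.
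Its marginals are $\eta_n\rho+(1-\eta_n)\1/d$.
Let $\mE_-$ prepare maximally mixed qudits.
With $a=1/\eta_n$ and $b=a-1\geqslant0$, the operation $a\mE_+-b\mE_-$ satisfies Eq.~\eqref{eq:BC}.

The branch $\mE_-$ occurs with probability $O(1/n)$.
On the branch $\mE_+$, the rescaling by $a+b$ moves the estimate by at most $2b=O(1/n)$.
Apply (ii) to $\mO\otimes\1$ and average over purifications.
For large $n$, the error is then at most $r\sqrt{2/n}+O(1/n)$ with probability at least $1-\delta$.
So for any $r'>r$, the choice $n=\lceil2r'^2/\epsilon^2\rceil$ passes the test when $\epsilon$ is small.
Lemma~\ref{lem:bench} gives the claim.
\end{proof}

\subsection{Torsion Functions}\label{sub:tor}

For a bounded convex domain $\Omega\subset\C$, let $T_\Omega$ solve $\Delta T_\Omega=-2$ with zero boundary values.
Separation of variables on the square gives
\begin{align}
T(x,y)=1-x^2-\frac{32}{\pi^3}\sum_{j\geqslant0}\frac{(-1)^j\cos\frac{(2j+1)\pi x}2\cosh\frac{(2j+1)\pi y}2}{(2j+1)^3\cosh\frac{(2j+1)\pi}2},
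\end{align}
and hence Eq.~\eqref{eq:tau}.
The following bounds are classical.

\begin{lem}[Torsion Bounds]\label{lem:tor}
On $S$ we have $T\leqslant\min\{\tau,\,1-x^2,\,1-y^2\}$. In general, $T_\Omega\leqslant\mathrm{Area}(\Omega)/2\pi$.
\end{lem}

\begin{proof}
The maximum principle gives $T\leqslant1-x^2$ and $T\leqslant1-y^2$.
For $0<c<1$, the function $T(2c-x,y)-T(x,y)$ is harmonic on $(c,1)\times(-1,1)$ and nonnegative on its boundary.
So $T$ is nonincreasing in $|x|$, and likewise in $|y|$, which gives $T\leqslant\tau$.

Let $z_0+\sum_{j\geqslant1}c_j\zeta^j$ map the unit disc conformally onto $\Omega$.
The mean value property of the harmonic function $T_\Omega+|z-z_0|^2/2$ gives $T_\Omega(z_0)=\frac12\sum_j|c_j|^2$.
The area is $\pi\sum_jj|c_j|^2$.
\end{proof}

\section{Collective Cloners}

This section proves Lem.~\ref{lem:profile}.
We define the channel, find its output for large $n$, and then derive the receivers' statistics.

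\subsection{Construction}

For $0<\lambda<1$, let
\begin{align}
\varphi_\lambda(\xi):=(2\pi\lambda)^{-k}\exp\Big[-\frac{1-\lambda}{2\lambda}|\xi|^2\Big],\qquad\text{so that}\qquad\hat\varphi_\lambda=\varphi_{1-\lambda}.
\end{align}
By uniqueness of the Laplace transform in $|\xi|^2$, these functions span a dense subspace of the radial functions in $L^2(\R^{2k})$.
Since $e_r$ is continuous on $L^2$, we may assume that the unit vector in Lem.~\ref{lem:profile} is a finite sum $\Phi=\sum_jc_j\varphi_{\lambda_j}$.

Let $B$ and $C$ each consist of $n$ systems $\C^D$, and let $F_t$ swap the first $t$ systems of $B$ with those of $C$.
Define
\begin{align}
S_t:=(\Pi\otimes\Pi)F_t(\Pi\otimes\Pi),\qquad
K_n:=\sum_jc_jS_{\lfloor\lambda_jn\rfloor},\qquad
\Lambda_n^0(\sigma):=\frac{K_n(\sigma\otimes\Pi)K_n^\dagger}{Z_n}.
\end{align}
The operator $K_n$ commutes with $U^{\otimes2n}$ for every unitary $U$.
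Since $\mathrm{Sym}^n(\C^D)$ is irreducible, Schur's lemma gives $\Tr_C[K_n^\dagger K_n]=Z_n\Pi$, which defines $Z_n$.
We show below that $Z_n>0$ for large $n$, so $\Lambda_n^0$ is a unitarily covariant channel.
Let $\Lambda_n$ be $\Lambda_n^0$ followed by an exchange of $B$ and $C$ with probability $1/2$.

\subsection{Bosonic Limit}

By covariance we may take $\psi$ to be the basis vector $e_0$.
Call a system \emph{excited} if it lies in $e_0^\perp\cong\C^k$.
The occupation basis $\ket\nu$, with $\nu\in\mathbb N_0^k$ and $|\nu|\leqslant n$ excitations, embeds $\mathrm{Sym}^n(\C^D)$ in Fock space, as in local asymptotic normality~\cite{GK}.
Operators are extended by zero.
For $\alpha\in\C^k$,
\begin{align}\label{eq:coh}
\Big(e_0+\frac{\alpha}{\sqrt n}\Big)^{\otimes n}
=\sum_{|\nu|\leqslant n}\sqrt{\frac{n!}{(n-|\nu|)!\,n^{|\nu|}}}\;\frac{\alpha^\nu}{\sqrt{\nu!}}\,\ket\nu ,
\end{align}
and the first square root tends to one for fixed $\nu$.
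Suppose that the matrix elements of contractions $A_n$ between the vectors~\eqref{eq:coh} converge locally uniformly to the kernel of $A$.
Then their Taylor coefficients converge, so $A_n\to A$ weakly.
We use this criterion twice.

\begin{lem}[Limiting Output]\label{lem:limit}
The state $\Lambda_n^0(\psi^{\otimes n})$ has a bounded mean number of excitations and converges in trace norm.
The $B$ marginal of the limit is
\begin{align}\label{eq:marg}
\int|\Phi(\xi)|^2\,W(\xi)\ket0\bra0W(\xi)^\dagger\,d\xi ,
\end{align}
and the $C$ marginal is the same with $\hat\Phi$ in place of $\Phi$.
\end{lem}

\begin{proof}
Between products of the vectors~\eqref{eq:coh}, the matrix element of $S_t$ is
\begin{align}
\Big[\Big(1+\frac{\bar\alpha'\alpha}n\Big)\Big(1+\frac{\bar\beta'\beta}n\Big)\Big]^{n-t}
\Big[\Big(1+\frac{\bar\alpha'\beta}n\Big)\Big(1+\frac{\bar\beta'\alpha}n\Big)\Big]^{t}.
\end{align}
For $t/n\to\lambda$, this converges locally uniformly to
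\begin{align}\label{eq:ker}
\exp\big[\bar\alpha'\alpha+\bar\beta'\beta-\lambda(\bar\alpha'-\bar\beta')(\alpha-\beta)\big].
\end{align}
By Eq.~\eqref{eq:W} and a Gaussian integral, Eq.~\eqref{eq:ker} is the kernel of $K[\varphi_\lambda]$, where
\begin{align}
K[\Phi]:=\int\Phi(\xi)\,W(\xi)\otimes W(-\xi)\,d\xi .
\end{align}
Thus $K_n\to K[\Phi]$ weakly.
All these operators conserve the total number of excitations, and each number sector is finite dimensional.
So $K_n\ket{0,\nu}\to K[\Phi]\ket{0,\nu}$ in norm for each $\nu$.

Next we bound these vectors uniformly in $n$.
Split $F_t\ket{0,\nu}$ according to the number $l$ of excitations in $B$.
The components are orthogonal and remain so under $\Pi\otimes\Pi$.
In component $l$, the excitations of $B$ all lie in the first $t$ positions, and those of $C$ in the last $n-t$.
Let $P_l$ project onto the configurations of $B$ with exactly $l$ excitations, all in the first $t$ positions.
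In a symmetric state all sets of $l$ excited positions have equal weight, so
\begin{align}
\|\Pi P_l\|^2=\|\Pi P_l\Pi\|=\binom tl\Big/\binom nl\leqslant(t/n)^l .
\end{align}
The corresponding factor for $C$ is at most $(1-t/n)^{|\nu|-l}$.
Hence $\|S_t\ket{0,\nu}\|^2\leqslant\max\{t/n,1-t/n\}^{|\nu|}$.
It follows that $\|K_n\ket{0,\nu}\|^2\leqslant C_0q^{|\nu|}$ for large $n$, with constants $C_0$ and $q<1$ independent of $n$.

The unnormalized output is $\sum_\nu K_n\ket{0,\nu}\bra{0,\nu}K_n^\dagger$.
The number of $\nu$ with given $|\nu|$ grows polynomially.
Dominated convergence therefore gives trace-norm convergence and a bounded first moment of the excitation number.

For a Fock vector $u$, Eq.~\eqref{eq:Pl} gives
\begin{align}
\sum_\nu\big\|(\bra u\otimes\1)K[\Phi]\ket{0,\nu}\big\|^2
=\Big\|\int\Phi(\xi)\bra uW(\xi)\ket0\,W(-\xi)\,d\xi\Big\|_{\mathrm{HS}}^2
=(2\pi)^k\int|\Phi(\xi)|^2\,|\bra uW(\xi)\ket0|^2d\xi .
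\end{align}
Thus $Z_n\to(2\pi)^k>0$, and Eq.~\eqref{eq:marg} follows.
Exchanging $\alpha'$ and $\beta'$ in Eq.~\eqref{eq:ker} replaces $\lambda$ by $1-\lambda$.
So $\mathrm{SWAP}\cdot K[\Phi]=K[\hat\Phi]$, which gives the $C$ marginal.
\end{proof}

\subsection{Receiver Statistics}

\begin{proof}[Proof of Lem.~\ref{lem:profile}]
We check the hypotheses of Lem.~\ref{lem:red} with $L_n=n$.
All $2n$ single-system marginals of $\Lambda_n(\psi^{\otimes n})$ coincide.
By covariance they have the form $\eta_n\psi+(1-\eta_n)\1/D$.
The mean number of excitations is $2n(1-\eta_n)(1-1/D)$, and it is bounded by Lem.~\ref{lem:limit}.
This proves (i).

For (ii), put $\mO':=\mO-\bra{e_0}\mO\ket{e_0}\1$ and $v:=\mO'e_0\in\C^k$.
Then $|v|^2$ is the variance of $\mO$ in $\psi$, so $|v|\leqslant1$.
The characteristic function of $Y_n$ at $\theta$ is the expectation of $[\exp(i\theta\mO'/\sqrt{2n})]^{\otimes n}$.
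Between the vectors~\eqref{eq:coh}, this operator has matrix element
\begin{align}
\Big[1+\frac1n\Big(\bar\alpha'\alpha+\frac{i\theta}{\sqrt2}(\bar\alpha'v+\bar v\alpha)-\frac{\theta^2|v|^2}4\Big)+O(n^{-3/2})\Big]^n ,
\end{align}
which converges to the kernel of $W(i\theta v)$.
In the state $W(\xi)\ket0$, the expectation of $W(i\theta v)$ is $\exp[i\theta\,\mathrm{Re}(\bar v\xi)-\theta^2|v|^2/4]$.

Since $\Phi$ and $\hat\Phi$ are radial, Lem.~\ref{lem:limit} now shows that $Y_n$ converges in law to $|v|(G+\xi_1)$.
Here $\xi$ is independent of $G$ and has density $(|\Phi|^2+|\hat\Phi|^2)/2$.
The same computation applies along any convergent sequence of observables, and the limit law has no atom at $\pm r$.
By compactness of the set $\{\|\mO\|\leqslant1\}$,
\begin{align}
\limsup_n\sup_{\mO}\Pr(|Y_n|>r)\leqslant\tfrac12\big[e_r(\Phi)+e_r(\hat\Phi)\big]<\delta .
\end{align}
\end{proof}

\section{Non-Gaussian Noise Profiles}

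Subsection~\ref{sub:pert} perturbs the Gaussian profile to prove Thm.~\ref{thm:practical}.
Subsection~\ref{sub:one} builds a one-dimensional profile with error exponent $\tau$.
Subsection~\ref{sub:lift} turns it into a radial profile with the same exponent.

\subsection{Sample Efficiency at Every Confidence Level}\label{sub:pert}

\begin{proof}[Proof of Thm.~\ref{thm:practical}]
Let $\Phi_0:=\pi^{-k/2}e^{-|\xi|^2/2}$ and $r_0:=\sqrt2\,r_\delta$.
Under $|\Phi_0|^2$, the variable $Z:=G+\xi_1$ is standard normal, so $e_{r_0}(\Phi_0)=\delta$.

Let $\mathrm{He}_l$ be the probabilists' Hermite polynomial, with $l\in\{4,8\}$, and define
\begin{align}
p(\xi):=\mathbb E_u\big[\mathrm{He}_l(\sqrt2\,u\cdot\xi)\big],\qquad
\Phi_t:=\frac{(1+tp)\Phi_0}{\|(1+tp)\Phi_0\|_2},
\end{align}
where $u$ is uniform on the unit sphere of $\R^{2k}$ and $t$ is real.
The function $p\Phi_0$ is a radial average of Hermite functions of degree $l$.
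It is therefore orthogonal to $\Phi_0$, and it is Fourier invariant because $4$ divides $l$.
So $\hat\Phi_t=\Phi_t$.

For jointly Gaussian standard variables $Z',Z$ with correlation $c$, one has $\mathbb E[\mathrm{He}_l(Z')\,|\,Z]=c^l\,\mathrm{He}_l(Z)$.
The correlation of $\sqrt2\,u\cdot\xi$ with $Z$ is $u_1/\sqrt2$.
Hence
\begin{align}
\frac{d}{dt}e_{r_0}(\Phi_t)\Big|_{t=0}
=2\,\mathbb E\big[p(\xi)\1\{|Z|>r_0\}\big]
=4\cdot2^{-l/2}\,\mathbb E[u_1^l]\;\mathrm{He}_{l-1}(r_0)\,\frac{e^{-r_0^2/2}}{\sqrt{2\pi}} .
\end{align}
The only positive zero of $\mathrm{He}_3(x)=x^3-3x$ is $\sqrt3$, and $\mathrm{He}_7(\sqrt3)=48\sqrt3\neq0$.
So the derivative is nonzero for at least one choice of $l$, and $e_{r_0}(\Phi_t)<\delta$ for some $t$.
By continuity, $e_r(\Phi_t)<\delta$ for some $r<r_0$.
Lemma~\ref{lem:profile} gives $\overline\kappa_2(\delta)\leqslant r^2/r_\delta^2<2$.
\end{proof}

\subsection{A Profile from the Torsion Function}\label{sub:one}

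In the rest of this section $r$ is large, and $A\lesssim B$ means $A\leqslant e^{Cr}B$ with $C$ depending only on $d$.

We use two standard facts about $L^2(\C,e^{-|z|^2/2}d^2z/2\pi)$.
First, the Bargmann transform $f\mapsto F$ is a parity-preserving unitary from $L^2(\R)$ onto its subspace of entire functions~\cite{Folland}.
For unit $f$, the Husimi density $|F|^2e^{-|z|^2/2}/2\pi$ has as marginals the convolutions of $|f|^2$ and of $|\hat f|^2$ with the law of $G$, up to a reflection.
Second, if $h$ is smooth with compact support and $F$ is its orthogonal projection onto the entire functions, then H\"ormander's estimate~\cite{Hormander} gives
\begin{align}\label{eq:Hor}
\|h-F\|^2\leqslant2\|\bar\partial h\|^2 .
\end{align}

\begin{lem}[One-Dimensional Profile]\label{lem:one}
There is an even unit vector $f\in L^2(\R)$ with $\int\omega\,(|f|^2+|\hat f|^2)\lesssim e^{-\tau r^2}$.
\end{lem}

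\begin{proof}
The function $T(z)+|z|^2/2$ is even and harmonic on $S$.
It therefore equals $2\,\mathrm{Re}\,H$ for an even holomorphic function $H$.
On $rS$, the function $F_0(z):=\exp[r^2H(z/r)]$ satisfies
\begin{align}
|F_0(z)|^2e^{-|z|^2/2}=\exp[r^2T(z/r)].
\end{align}
Choose an even smooth cutoff $\chi$, compactly supported in $rS$, equal to one on $(r-1)S$, and with gradient bounded independently of $r$.
Put $h:=\chi F_0$.

The derivative $\bar\partial h=F_0\bar\partial\chi$ is supported in a set of area at most $8r$.
On this set, Lem.~\ref{lem:tor} gives $r^2T(z/r)\leqslant r^2-(r-1)^2\leqslant2r$.
So $\|\bar\partial h\|^2\lesssim1$.
On the other hand, the mean of $r^2T(z/r)$ over the unit disc is $\tau r^2-1/4$.
By Jensen's inequality, $\|h\|^2\geqslant\frac12e^{\tau r^2-1/4}$.

Let $F$ be the projection of $h$, which is even.
Equation~\eqref{eq:Hor} gives $\|h-F\|^2\lesssim1$, and hence $\|F\|^2\geqslant\|h\|^2/2$ for large $r$.
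Outside $rS$ we have $F=F-h$.
The Husimi density of $F/\|F\|$ therefore has mass $\lesssim e^{-\tau r^2}$ outside $rS$, and each marginal has at most this mass outside $[-r,r]$.
Let $f$ be the inverse Bargmann transform of $F/\|F\|$, and apply the first inequality in Eq.~\eqref{eq:omega}.
\end{proof}

\subsection{Radial Profiles in Every Dimension}\label{sub:lift}

Alice does not know the observables, so the profile must work in all directions at once.

\begin{lem}[Radial Profile]\label{lem:lift}
There is a radial unit vector $\Phi\in L^2(\R^{2k})$ with $e_r(\Phi)+e_r(\hat\Phi)\lesssim e^{-\tau r^2}$.
\end{lem}

\begin{proof}
Put $\beta:=e^{-\tau r^2}$ and take $f$ from Lem.~\ref{lem:one}.
We first smooth $f$.
Fix an even smooth probability density $\varrho$ supported in $[-1,1]$, and set
\begin{align}
\varrho_r(x):=10r\,\varrho(10rx),\qquad M(x):=\int\varrho_r(y)e^{ixy}dy,\qquad g:=\varrho_r*(Mf).
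\end{align}
Then $g$ is an even Schwartz function, and $\hat g=M\cdot(\varrho_r*\hat f)$.
We have $|M|\leqslant1$ everywhere, and $|1-M|\leqslant1/200$ on $[-r,r]$.
Since $\omega=1$ outside $[-r,r]$, for large $r$
\begin{align}\label{eq:near}
\|g-f\|_2\leqslant\|(1-M)f\|_2+\|(1-M)\hat f\|_2\leqslant1/2 .
\end{align}

Because $\ln\omega$ is $2r$-Lipschitz, the squared $L^2$ norms of $f$ and $\hat f$ on $[x-1,x+1]$ are $\lesssim\beta/\omega(x)$.
The Schwartz seminorms of $\varrho_r$ and $M$ grow polynomially in $r$.
The Cauchy--Schwarz inequality therefore gives
\begin{align}\label{eq:pt}
|g^{(j)}(x)|+|\hat g^{(j)}(x)|\lesssim\sqrt{\beta/\omega(x)}\;(1+|x|)^{-2k-1},\qquad0\leqslant j\leqslant2k .
\end{align}

Now define $\Psi(\xi):=g(|\xi|)$ on $\R^{2k}$.
On $\R^{2k+1}$, the radial function $g(|\cdot|)$ has Fourier transform $g_*(|\cdot|)$, where $g_*(s):=(-s^{-1}\partial_s)^k\hat g(s)$~\cite{GT}.
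Restricting to a hyperplane gives
\begin{align}\label{eq:abel}
\hat\Psi(\eta)=\frac1{\sqrt{2\pi}}\int_\R g_*\big(\sqrt{|\eta|^2+t^2}\big)\,dt .
\end{align}
For $s\geqslant1$, $|g_*(s)|$ is at most a constant times $\sum_{j\leqslant k}|\hat g^{(j)}(s)|$.
For $s\leqslant1$, apply $k$ times the identity $u'(s)/s=\int_0^1u''(ts)\,dt$, valid for even $u$.
This bounds $|g_*(s)|$ by the $C^{2k}$ norm of $\hat g$ on $[-1,1]$.
In both cases $g_*$ obeys the bound in Eq.~\eqref{eq:pt}.
Since $\omega$ is nondecreasing in $|x|$, Eq.~\eqref{eq:abel} yields
\begin{align}
|\Psi(\xi)|+|\hat\Psi(\xi)|\lesssim\sqrt{\beta/\omega(|\xi|)}\;(1+|\xi|)^{-2k}.
\end{align}
By Eq.~\eqref{eq:omega}, $\Pr(|G+\xi_1|>r)\leqslant\omega(|\xi|)$.
Integration gives $e_r(\Psi)+e_r(\hat\Psi)\lesssim\beta$.

It remains to normalize.
We have $\|g\|_2^2\geqslant1/4$ by Eq.~\eqref{eq:near}, and $\|g\|_\infty\leqslant\|\varrho_r\|_2=O(\sqrt r)$.
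So $\int_{|x|\geqslant c/r}|g|^2\geqslant1/8$ for some constant $c>0$.
Hence $\|\Psi\|_2^{-2}=O(r^{2k-1})$, and $\Phi:=\Psi/\|\Psi\|_2$ has the required property.
\end{proof}

Lemmas~\ref{lem:profile} and~\ref{lem:lift} apply with $r^2=\tau^{-1}\ln(1/\delta)+O(\sqrt{\ln(1/\delta)})$.
Since $r_\delta^2=\ln(1/\delta)+O(\ln\ln(1/\delta))$, we obtain
\begin{align}\label{eq:upper}
\overline\kappa_2(\delta)\leqslant\frac1\tau+O\Big(\frac1{\sqrt{\ln(1/\delta)}}\Big).
\end{align}

\section{Operational Limits on Collective Broadcasting}

This section proves a finite-sample converse and completes the proof of Thm.~\ref{thm:optimal}.
Set $\tau_2:=\tau$, and $\tau_N:=(N/\pi)\tan(\pi/2N)$ for $N\geqslant3$.

\begin{lem}[Converse]\label{lem:conv}
Let $N\geqslant2$, $N\delta<1$ and $16\epsilon^2<\gamma\leqslant1/10$.
Every protocol that passes the $\epsilon$--$\delta$ test satisfies
\begin{align}\label{eq:conv}
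n\geqslant\frac{2}{\epsilon^2\,[\tau_N(1+2\gamma)^2+\gamma^2/4]}\,\ln\frac{\gamma^2(1-N\delta)}{16N\delta}.
\end{align}
\end{lem}

\begin{proof}
Work in a qubit subspace, with the pure states
\begin{align}
\ket{\psi_z}:=\frac{\ket0+(z/2)\ket1}{\sqrt{1+|z|^2/4}},\qquad z\in\C .
\end{align}
Let receiver $j$ choose $\mO_j=\cos\theta_j\,\sigma_x+\sin\theta_j\,\sigma_y$, with $\theta_j=(j-1)\pi/N$.
Its expectation is $\mu_j(z)=\ell_j(z)/(1+|z|^2/4)$, where $\ell_j(z):=\mathrm{Re}(e^{-i\theta_j}z)$.

The channel and the $N$ local measurements together form one POVM on the input, with outcome $y\in\R^N$.
Let $M_y$ be its density with respect to its trace.
The outcome density is
\begin{align}
p(y|z)=\frac{\big\|M_y^{1/2}\,(\ket0+(z/2)\ket1)^{\otimes n}\big\|^2}{(1+|z|^2/4)^n}.
\end{align}
The numerator is the squared norm of a vector of polynomials in $z$, so its logarithm is subharmonic.
Also, $\Delta\ln(1+|z|^2/4)\leqslant1$.
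Hence, unless $p(y|\cdot)$ vanishes identically,
\begin{align}\label{eq:sub}
\Delta_z\ln p(y|z)\geqslant-n
\end{align}
in the sense of distributions.

Say that $y$ \emph{fails at} $z$ if $|y_j-\mu_j(z)|>\epsilon$ for some $j$.
At every $z$, failure has probability at most $N\delta$.
Fix an outcome $y$ that does not fail at $0$ and has $p(y|0)>0$.
Put $h:=\gamma\epsilon$ and $s:=\epsilon+2h$, and consider the convex domain
\begin{align}
\Omega:=\{z:\ |\ell_j(z)-y_j|<s\ \text{ for all }j\}\ni0 .
\end{align}

We claim that $T_\Omega(0)\leqslant\tau_Ns^2$.
For $N=2$, $\Omega$ is a translate of $sS$, and Lem.~\ref{lem:tor} applies directly.
For $N\geqslant3$, the set $(\Omega-\Omega)/2$ lies in the regular $2N$-gon of inradius $s$.
The Brunn--Minkowski inequality then gives $\mathrm{Area}(\Omega)\leqslant2N\tan(\pi/2N)s^2$, and the area bound of Lem.~\ref{lem:tor} proves the claim.

By Eq.~\eqref{eq:sub}, $\ln p(y|z)-nT_\Omega(z)/2$ is subharmonic in $\Omega$.
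The maximum principle provides a point $z'\in\partial\Omega$ with
\begin{align}\label{eq:mp}
p(y|0)\leqslant e^{n\tau_Ns^2/2}\,p(y|z').
\end{align}
The function $\ln p(y|z)+n|z-z'|^2/4$ is also subharmonic.
The submean inequality, followed by Jensen's inequality, gives
\begin{align}\label{eq:sm}
p(y|z')\leqslant\frac{e^{nh^2/8}}{\pi h^2}\int_{|z-z'|\leqslant h}p(y|z)\,d^2z .
\end{align}

The outcome $y$ fails at every point of this disc.
Indeed, $|\ell_j(z')|\leqslant s+\epsilon\leqslant2.2\,\epsilon$ for all $j$, so $|z'|\leqslant2.2\,\epsilon/\cos(\pi/2N)\leqslant2.2\sqrt2\,\epsilon$.
The disc thus lies in $|z|\leqslant4\epsilon$, where $|\mu_j-\ell_j|\leqslant|z|^3/4\leqslant16\epsilon^3<h$.
For an index $j$ with $|\ell_j(z')-y_j|=s$, we get $|\mu_j(z)-y_j|>s-2h=\epsilon$.

Combining Eqs.~\eqref{eq:mp} and~\eqref{eq:sm} gives
\begin{align}
p(y|0)\leqslant\frac{e^{n(\tau_Ns^2/2+h^2/8)}}{\pi h^2}\int_{|z|\leqslant4\epsilon}p(y|z)\,\1\{y\text{ fails at }z\}\,d^2z .
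\end{align}
Integrating over all $y$ that do not fail at $0$, we find
\begin{align}
1-N\delta\leqslant\frac{16N\delta}{\gamma^2}\exp\Big[\frac{n\epsilon^2}2\Big(\tau_N(1+2\gamma)^2+\frac{\gamma^2}4\Big)\Big],
\end{align}
which is Eq.~\eqref{eq:conv}.
\end{proof}

Take $\gamma=1/\ln(1/\delta)$ and divide by the upper bound on $n_Q$ in Lem.~\ref{lem:bench}.
For fixed $N$ and $\delta\to0$, this gives
\begin{align}\label{eq:lower}
\underline\kappa_N(\delta)\geqslant\frac1{\tau_N}-O\Big(\frac{\ln\ln(1/\delta)}{\ln(1/\delta)}\Big).
\end{align}
Equations~\eqref{eq:upper} and~\eqref{eq:lower} prove Thm.~\ref{thm:optimal}.

\section{General 1-to-$N$ Collective Broadcasting}

\begin{proof}[Proof of Thm.~\ref{thm:N}]
The lower bound is Eq.~\eqref{eq:lower}. For $N=2$ we also use $1/\tau>\pi/2$.

For the upper bound, let $\Lambda_n$ perform the covariant measurement~\cite{Hayashi}, whose outcome $\phi$ has density proportional to $|\langle\phi|\psi\rangle|^{2n}$.
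It then sends $L_n=n^2$ copies of $\phi$ to each receiver.
The infidelity $1-|\langle\phi|\psi\rangle|^2$ has law $\mathrm{Beta}(k,n+1)$, with mean $k/(n+D)$.
By covariance, hypothesis (i) of Lem.~\ref{lem:red} holds with $\eta_n=n/(n+D)$.

In law, $\phi$ is proportional to $\sqrt R\,\psi+g$.
Here $R$ has law $\mathrm{Gamma}(n+1)$, and $g$ is an independent complex Gaussian vector in $\psi^\perp$ with $\mathbb E|g_j|^2=1$.
With $\mO':=\mO-\Tr[\psi\mO]\1$ and $v:=\mO'\psi$,
\begin{align}
\bra\phi\mO'\ket\phi=\frac{2\sqrt R\,\mathrm{Re}(\bar vg)+\bra g\mO'\ket g}{R+|g|^2}.
\end{align}
Given $\phi$, a receiver's average has standard deviation at most $1/n$.
Since $R/n\to1$ in probability, $Y_n-\sqrt2\,\mathrm{Re}(\bar vg)\to0$ in probability, uniformly in $\psi$ and $\mO$.
The variable $\sqrt2\,\mathrm{Re}(\bar vg)$ is a centered Gaussian of variance $|v|^2\leqslant1$.
So hypothesis (ii) holds for every $r>\sqrt2\,r_\delta$, and Lem.~\ref{lem:red} gives $\overline\kappa_N(\delta)\leqslant2$.
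\end{proof}

\end{document}
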